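# Standard Model CP-violation and baryon asymmetry: bounds without loss of flavour coherence

Claude

*Autonomous unpublished manuscript*

### Abstract

The standard argument against baryogenesis from the Kobayashi–Maskawa phase discards a quark at its first collision with the plasma. Farrar and Shaposhnikov objected that this violates unitarity, and that gluons cannot erase flavour coherence. We keep the quark and its flavour state through any number of collisions, and bound the CP asymmetry for any wall profile and to all orders in the quark masses. After $n$ collisions the lowest-order asymmetry is at most of order $n^4$ times the Jarlskog product of the light quarks, and an explicit example attains this power. The usual estimates are therefore not upper bounds. The asymmetry nevertheless remains too small. In a three-dimensional transport model with diffusion constant $6/T$ we obtain $n_B/s<2\times10^{-12}$ for all wall velocities above $0.1$. Much slower walls are not covered.

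## 1 Introduction

The measured ratio of baryon number to entropy is $n_B/s\simeq8.7\times10^{-11}$ [1]. Sakharov's conditions [2] can be met at a first order electroweak transition [3]. The Standard Model (SM) has only a crossover, but new scalars can change this without adding any flavour structure. It thus matters whether the Cabibbo–Kobayashi–Maskawa (CKM) phase could supply the CP violation.

Farrar and Shaposhnikov (FS) [4] argued that it could, through the reflection of thermal quasi-particles off the bubble wall. Gavela, Hernández, Orloff and Pène (GHOP) [5,6] included the QCD damping rate $\gamma$. For a thin wall and at order $\alpha_W^2$ they found $\Delta_{CP}/T\simeq1.6\times10^{-21}$, where $10^{-8}$ is needed. Huet and Sather [7] reached the same conclusion and interpreted the damping as decoherence. These are still the reference calculations. A later estimate for a smooth wall [9] gave a larger, but still insufficient, effect.

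FS replied [8] that a damped Dirac equation does not conserve probability. They added that a gluon gives the same phase to all flavours, so that flavour interference survives long after the time $1/2\gamma$. This property of flavour-blind collisions is familiar from neutrino kinetics [10]. Kinetic equations that retain coherence have since been constructed [11], but we know of no bound on the CKM effect that answers the objection.

We address three questions: 1) is there a bound that needs neither a thin wall nor an expansion in masses and in $\alpha_W$, 2) how much does the asymmetry grow when scattered quarks are re-emitted with their flavour intact, 3) can it then reach the observed value?

We work in the rest frame of the wall, with the unbroken phase to the left. Like refs. [4–7], we use a one-particle description of the quarks. We proceed in two steps. Section 2 treats damping as pure absorption, and section 3 restores the re-emitted quarks. The method is the same in both. We make the light Yukawa couplings complex and show that probabilities stay bounded. Complex analysis then gives the GIM suppression with an explicit constant.

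The outcome is that FS were right about the coherence: the asymmetry can grow as the fourth power of the number of collisions. It cannot grow faster, and for the wall velocities $0.1$–$0.4$ considered in ref. [6] the conclusion of GHOP survives.

## 2 Without re-emission

Let $Q,U,D$ denote the quark doublets and the up and down singlets. We use the basis

$$Y_u={\rm diag}(y_u,y_c,y_t),\qquad H_d=Y_dY_d^\dagger=V\,{\rm diag}(y_d^2,y_s^2,y_b^2)\,V^\dagger ,$$

and call $P$ the projector on the third (top) flavour of $Q$ and $U$. A bar denotes the CP conjugate quantity, obtained by $Y_d\to Y_d^*$. With $J$ the Jarlskog invariant, define

$$\Delta_d=(y_b^2-y_s^2)(y_b^2-y_d^2)(y_s^2-y_d^2),\qquad {\cal J}=|J|\,\Delta_d\,(y_c^2-y_u^2),\qquad \sigma=y_b^2\sqrt{1-|V_{tb}|^2}+y_s^2 . \tag{1}$$

Then $\|H_d-y_b^2P\|\le\sigma$. We use the inequalities $y_u^2\le\sigma$ and $y_c<y_b$, which hold in the SM. For numbers we take the weak-scale values $y_b=0.0163$, $y_c=3.6\times10^{-3}$, $y_s=3.1\times10^{-4}$ and $J=3.1\times10^{-5}$. They give ${\cal J}<2.8\times10^{-24}$ and $\sigma<1.2\times10^{-5}$.

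Replace $(Y_d,Y_d^\dagger,y_c)$ by independent complex variables $\xi=(Y,\tilde Y,y)$, keeping $y_t$ and $y_u$ fixed. Put $\xi^\star=(\tilde Y^\dagger,Y^\dagger,y^*)$, so that $\xi=\xi^\star$ at the physical point. Choose $R>y_b^2$ and let

$$\hat R=R+\sigma,\qquad B=\{\xi:\ \|Y\|^2,\ \|\tilde Y\|^2,\ |y|^2<\hat R\}.$$

A function of $\xi$ is a *flavour singlet* if it is invariant under all unitary flavour rotations of $Q,U,D$ that leave $Y_u$ diagonal with the same $y_t$ and $y_u$.

It is well known that CP-odd polynomial invariants contain the Jarlskog determinant as a factor [12]. We need a bound on the remaining factor.

**Lemma 1.** *If $F$ is a flavour singlet, holomorphic in $B$, with $|F|\le M$, then at the physical point*

$$|F-\bar F|\le M\,G(R),\qquad G(R)=\frac{4{\cal J}}{R^2\,(R^2-y_b^4)} . \tag{2}$$

*Proof.* By decreasing $R$ slightly and taking a limit at the end, we may work on closed domains.

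Expand $F$ in homogeneous polynomials. Each is invariant under rotations of $D$, so it depends on $Y,\tilde Y$ only through $H=Y\tilde Y$ [13]. Each is even in $y$, since the sign of $c_R$ is free. By the singular value decomposition, any $H$ factorizes with $\|Y\|^2=\|\tilde Y\|^2=\|H\|$. Thus $F$ is a holomorphic function of $H$ and $w=y^2$ for $\|H\|,|w|\le\hat R$. Set

$$f(H,w)=F(H,w)-F(H^T,w),\qquad |f|\le2M .$$

At the physical point $f=F-\bar F$.

Invariance under diagonal phases restricts the monomials in $F$. Each is a product of factors $H_{aa}$ and $H_{ab}H_{ba}$, times a power of either $C_+=H_{12}H_{23}H_{31}$ or $C_-=H_{13}H_{32}H_{21}$. Transposition exchanges $C_+$ and $C_-$. Every homogeneous term of $f$ is therefore divisible by $C=C_+-C_-$. Jarlskog's identity [12] states that $|C(H_d)|=2|J|\Delta_d$.

With $\eta=y_b^2$ and $b=\sqrt{R^2-\eta^2}$, consider the curve

$$H(\zeta)=H_d-\eta P+\begin{pmatrix}0&R\zeta&0\\-\eta\zeta^2&0&b\zeta\\ b\zeta&0&\eta\end{pmatrix},\qquad H(0)=H_d .$$

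For $|\zeta|=1$ the rows of the last matrix are orthogonal and have length $R$. By the maximum principle, $\|H(\zeta)\|\le\hat R$ on the unit disc.

The function $C(H(\zeta))$ is a cubic polynomial with leading coefficient $Rb^2$. Call its roots $\zeta_1,\zeta_2,\zeta_3$. The function $f(H(\zeta),w)$ vanishes at the roots inside the disc, with multiplicity, because every term of its uniformly convergent series does. Jensen's inequality gives

$$|f(H_d,w)|\le2M\prod_{|\zeta_j|<1}|\zeta_j|\le2M\,|\zeta_1\zeta_2\zeta_3|=\frac{4M|J|\Delta_d}{R\,(R^2-y_b^4)} .$$

Finally, $f(H_d,y_u^2)=0$. Indeed, for $y=y_u$ we may rotate the two light flavours to diagonalize the light block of $H_d$, and then remove the remaining phases. The disc $|w-y_u^2|\le R$ lies in the domain and contains $y_c^2$. The Schwarz lemma on this disc supplies the factor $(y_c^2-y_u^2)/R$. ∎

We next specify the Hamiltonians. Their flavour structure is built covariantly from the Yukawa matrices, and we write

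$${\cal H}={\cal H}_0+{\cal H}_1+{\cal H}_2,\qquad \|{\cal H}_1\|\le\mu\sqrt{\hat R},\qquad\|{\cal H}_2\|\le h\hat R\qquad\text{in }B . \tag{3}$$

The self-adjoint term ${\cal H}_0$ contains everything that survives when all Yukawa couplings but $y_t$ vanish. No assumption is made on its size. The term ${\cal H}_1$ is linear in the light couplings, and ${\cal H}_2$ contains the higher powers. A non-polynomial function of a $3\times3$ mass matrix, such as a thermal loop integral, is replaced by its interpolating polynomial at the physical masses. This changes nothing at the physical point, and $\mu,h$ refer to that polynomial.

For the soft quasi-particles of refs. [5,6] the speed is $c=1/3$ and $\gamma=0.19\,T$. The mass vertex is $Y\phi(z)/2\sqrt2$, with $\phi\lesssim1.5\,T$. The leading thermal self-energies are $(Y_uY_u^\dagger+Y_dY_d^\dagger)\,T/16$ for doublets and $Y^\dagger Y\,T/8$ for singlets. We therefore use

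$$\mu=0.54\,T,\qquad h=T/4,\qquad \Gamma\equiv2\gamma=0.38\,T . \tag{4}$$

This $h$ is twice the leading value. Our numbers hold for any loop corrections that respect (4).

The reflection matrix of GHOP is defined by the square-integrable solutions of

$$\big(-ic\,\alpha\,\partial_z+W(z)-\omega-i\gamma\big)\psi=0,\qquad z>0 . \tag{5}$$

Here $\alpha=+1$ on the three incoming flavours and $\alpha=-1$ on the three outgoing ones, and $\psi_{\rm out}(0)=r\,\psi_{\rm in}(0)$. The bounded matrix $W(z)$ contains the masses and self-energies, with arbitrary $z$ dependence. The asymmetry is $\Delta(\omega)={\rm Tr}\,(r^\dagger r-\bar r^\dagger\bar r)$.

**Theorem 1.** *If $\mu\sqrt{\hat R}+h\hat R<\gamma$, then for either quark charge, every energy and every wall profile,*

$$|\Delta(\omega)|\le3\,G(R). \tag{6}$$

*Proof.* In $B$ the matrix ${\rm Im}\,W=(W-W^\dagger)/2i$ has norm uniformly smaller than $\gamma$. With the boundary condition $\psi_{\rm in}(0)=0$, the Hamiltonian $-ic\alpha\partial_z$ generates shifts, which are contractions. Adding a bounded term with strictly negative imaginary part makes it invertible, and the inverse is holomorphic in that term. Hence $r(\xi)$ exists and is holomorphic. Eq. (5) gives

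$$c\,\partial_z(\psi^\dagger\alpha\psi)=2\,\psi^\dagger({\rm Im}\,W-\gamma)\psi\le0 .$$

The flux vanishes at infinity, so it is non-negative at $z=0$. This means $\|r(\xi)\|\le1$. Apply Lemma 1 to $F={\rm Tr}\,[r(\xi^\star)^\dagger r(\xi)]$, with $M=3$. ∎

With (4) we may take $R=0.09$, and find

$$|\Delta(\omega)|<6\times10^{-19}. \tag{7}$$

The larger Yukawa couplings used in ref. [5] give $3\times10^{-16}$. The integral $\Delta_{CP}/T=\int_0^\infty d\omega\,n_F\,\Delta/T$ obeys the same bounds. They lie above the thin-wall estimate, as they must allow for every profile. In return they do not rely on the assumption, made in ref. [5], that the thin wall is the most favourable case.

## 3 With re-emission

A quark now has states in $\bigoplus_{A=Q,U,D}{\cal K}_A\otimes\mathbb C^3$. The space ${\cal K}_A$ carries position, spin, colour and isospin. We call the three summands *blocks*. The history of the quark alternates flights and collisions.

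A *flight* is evolution with a Hamiltonian of the form (3), possibly time dependent, for a time $t$. Both $t$ and the Hamiltonian may be random. They are drawn independently for each flight, with a law that does not depend on the Yukawa couplings. With $\mathsf U$ the propagator and $\mathbb E$ the average, a flight acts as ${\cal F}\rho=\mathbb E\,[\mathsf U\rho\,\mathsf U^\dagger]$.

A *collision* acts as

$${\cal C}\rho=\sum_aL_a\rho L_a^\dagger,\qquad\sum_aL_a^\dagger L_a\le1 . \tag{8}$$

Each $L_a$ acts within one block, as the identity on flavour, and vanishes on the other blocks. It is otherwise arbitrary. Equality in (8) is conservation of probability.

Collisions thus preserve all flavour coherence. They may carry any strong phase, transfer any momentum, and exchange $u_L$ with $d_L$. They are only required to erase the coherence between blocks, that is, between chiralities. In eq. (5) the two chiralities move in opposite directions, so any collision that records the direction does this. Flavour-blind scattering that keeps chiral coherence can be included in ${\cal H}_0$.

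Let the initial state $\rho_0$ and the observable $O\ge0$ be block diagonal and flavour blind, with ${\rm Tr}\rho_0=1$. After $n$ flights we measure

$$p_n={\rm Tr}\,\big[O\,({\cal CF})^n{\cal C}\rho_0\big].$$

To follow the escape of the quark into the bubble we introduce a positive weight $X\ge O$. It is block diagonal and flavour blind, and commutes with ${\cal H}_1$ and ${\cal H}_2$. We assume that the propagator $\mathsf U_0$ of ${\cal H}_0$ over any interval $t'$ obeys

$$\|X^{1/2}\,\mathsf U_0\,X^{-1/2}\|\le e^{\nu t'/2}.$$

For $X=1$ this holds with $\nu=0$. For $X=e^{-\lambda z}$ and a Dirac Hamiltonian of speed $c$ with local vertices, it holds with $\nu=\lambda c$, whatever the masses. Operator inequalities below are meant as quadratic forms on vectors with $\|X^{1/2}\psi\|<\infty$.

Define, allowing $\mu,h,\nu$ to depend on the flight,

$$\epsilon=\mathbb E\Big[e^{\nu t}\Big(e^{2(\mu\sqrt{\hat R}+h\hat R)t}-1-2\mu\sqrt{\hat R}\,t\Big)\Big]. \tag{9}$$

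For flights of one type, interrupted at a rate $\Gamma$, this is

$$\epsilon=\frac1{(1-u)^2}\Big[\frac{2h\hat R}{\Gamma}+\frac{a^2}{1-u-a}\Big],\qquad u=\frac\nu\Gamma,\quad a=\frac{2(\mu\sqrt{\hat R}+h\hat R)}\Gamma , \tag{10}$$

provided $u+a<1$. For small $u$ and $a$,

$$\epsilon\simeq\kappa\hat R/\Gamma,\qquad\kappa=2h+4\mu^2/\Gamma .$$

The absence of a term in $\sqrt{\hat R}$ is the essential point. It is the only use we make of decoherence.

Write ${\cal F}_\xi^*Z=\mathbb E\,[\mathsf U(\xi)^\dagger Z\,\mathsf U(\xi)]$, ${\cal F}_0^*Z=\mathbb E\,[\mathsf U_0^\dagger Z\,\mathsf U_0]$ and ${\cal C}^*Z=\sum_aL_a^\dagger ZL_a$. These maps preserve positivity, although $\mathsf U(\xi)$ is not unitary.

**Lemma 2.** *If $Z$ is block diagonal, commutes with $P$, and $0\le Z\le X$, then for $\xi\in B$*

$${\cal C}^*{\cal F}_\xi^*Z\le{\cal C}^*{\cal F}_0^*Z+\epsilon\,{\cal C}^*X . \tag{11}$$

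*Proof.* Each $L_a$ has its range in one block. It therefore suffices to estimate $\langle\mathsf U\psi,Z\,\mathsf U\psi\rangle$ for $\psi$ in one block.

Expand $\mathsf U$ in a Dyson series around $\mathsf U_0$. Let $\psi_{jk}$ be the part of $\mathsf U\psi$ with $j$ insertions of ${\cal H}_1$ and $k$ insertions of ${\cal H}_2$. Then

$$\|X^{1/2}\psi_{jk}\|\le e^{\nu t/2}\,\frac{(\mu\sqrt{\hat R}\,t)^j}{j!}\,\frac{(h\hat R\,t)^k}{k!}\,\|X^{1/2}\psi\| .$$

Also $|\langle\chi,Z\chi'\rangle|\le\|X^{1/2}\chi\|\,\|X^{1/2}\chi'\|$. Summing all terms but $\langle\psi_{00},Z\psi_{00}\rangle$ gives (9) times $\langle\psi,X\psi\rangle$, provided that $\langle\psi_{00},Z\psi_{10}\rangle=0$.

To see that it vanishes, split the space into four orthogonal parts: the top flavour of $Q\oplus U$, the light flavours of $Q$, the light flavours of $U$, and $D$. Both $\mathsf U_0$ and $Z$ preserve each part. By covariance, the terms of ${\cal H}_1$ linear in $Y$ or $\tilde Y$ connect $D$ with its complement. Those linear in $y$ or $y_u$ connect light $Q$ with light $U$. Hence:

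| $\psi$ in | $\psi_{00}$ in | $\psi_{10}$ in |
|---|---|---|
| $Q$ | top $\oplus$ light $Q$ | $D\,\oplus$ light $U$ |
| $U$ | top $\oplus$ light $U$ | $D\,\oplus$ light $Q$ |
| $D$ | $D$ | $Q\oplus U$ |

In each case the matrix element is zero. ∎

**Theorem 2.** *(i) For $O\le1$, with $\epsilon$ computed at $\nu=0$,*

$$|p_n-\bar p_n|\le(1+\epsilon)^n\,G(R). \tag{12}$$

*The flights may have different laws, if $\epsilon$ bounds (9) for each of them.*

*(ii) Let the flights have a common law. Suppose that, with only the top Yukawa coupling present,*

$$Z\equiv\sum_{n\ge0}({\cal C}^*{\cal F}_0^*)^n\,{\cal C}^*X\le NX . \tag{13}$$

*If $\epsilon N<1$, then*

$$\Big|\sum_{n\ge0}(p_n-\bar p_n)\Big|\le\frac{N\,{\rm Tr}(X\rho_0)}{1-\epsilon N}\;G(R). \tag{14}$$

*Proof.* We have $p_n=\mathbb E\sum{\rm Tr}\,[OA\rho_0A^\dagger]$, where $A$ runs over products of propagators and operators $L_a$. Its holomorphic extension is the flavour singlet

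$$p_n(\xi)=\mathbb E\sum{\rm Tr}\,[O\,A(\xi)\,\rho_0\,A(\xi^\star)^\dagger].$$

The Cauchy–Schwarz inequality gives

$$|p_n(\xi)|\le\sqrt{p_n^+(\xi)\,p_n^+(\xi^\star)},\qquad p^+_n(\xi)={\rm Tr}\,\big[\rho_0\,({\cal C}^*{\cal F}_\xi^*)^n{\cal C}^*O\big].$$

For (i), Lemma 2 with $Z=X=1$ gives ${\cal C}^*{\cal F}_\xi^*1\le1+\epsilon$. Thus $|p_n(\xi)|\le(1+\epsilon)^n$ in $B$, and Lemma 1 applies.

For (ii), the operator $Z$ of (13) is block diagonal and commutes with $P$. It satisfies ${\cal C}^*{\cal F}_0^*Z=Z-{\cal C}^*X$. Lemma 2, applied to $Z/N$, gives

$${\cal C}^*{\cal F}_\xi^*Z\le Z-(1-\epsilon N)\,{\cal C}^*X .$$

Apply $({\cal C}^*{\cal F}_\xi^*)^n$ and sum over $n$. The sum telescopes, leaving

$$(1-\epsilon N)\sum_n({\cal C}^*{\cal F}_\xi^*)^n{\cal C}^*X\le Z\le NX .$$

Since $O\le X$, every partial sum of $\sum_n|p_n(\xi)|$ is at most $N\,{\rm Tr}(X\rho_0)/(1-\epsilon N)$. Apply Lemma 1 to the partial sums and pass to the limit. ∎

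The number $N$ measures how many collisions a quark undergoes before it leaves the wall for good. It is a CP-even transport quantity.

For $n\gg1$ and small light couplings, the choice $R=4\Gamma/\kappa n$ in (12) gives

$$|p_n-\bar p_n|\lesssim0.86\;{\cal J}\,(\kappa n/\Gamma)^4 . \tag{15}$$

The total time $n/\Gamma$ has replaced the lifetime $1/\Gamma$ in each of the four GIM factors. We now show that this really happens.

**The power $n^4$ is attained.** Take down quarks in a locally uniform background, with

$${\cal H}=\begin{pmatrix}\delta+h_0(Y_uY_u^\dagger+H_d)&\mu_0Y_d\\ \mu_0Y_d^\dagger&2h_0Y_d^\dagger Y_d\end{pmatrix}.$$

Here $\delta$ is a flavour-blind energy difference, and $\mu_0$ is set to zero in the unbroken phase. Collisions occur at a rate $\Gamma$ and only erase the off-diagonal blocks. A flavour-blind left-handed quark makes $n_1$ flights in the broken phase, $n_2$ in the unbroken phase, and $n_3$ in the broken phase again. Let $p$ be the probability that it ends left-handed.

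We claim that the term of $p-\bar p$ of lowest order in the light couplings has modulus

$${\cal J}\Big[\frac23\,\frac{h_0}{\Gamma}\,k_\ell^2\,k_t\;n_1n_2n_3\,|n_3-n_1|+O(n^3)\Big], \tag{16}$$

where $n=n_1+n_2+n_3$ and

$$k_\ell=\frac{2\mu_0^2}{\Gamma^2+\delta^2},\qquad k_t=\frac{2\mu_0^2}{\Gamma^2+(\delta+h_0y_t^2)^2}.$$

By the proof of Lemma 1, this term is a multiple of ${\cal J}$. It is of third order in $H_d$ and of first order in $y_c^2-y_u^2$.

At zeroth order a flight multiplies the top–light entries of $\rho_Q$ by $\Gamma/(\Gamma\pm ih_0y_t^2)$ and fixes all other entries. This factor has modulus below one. Up to $O(n^3)$ we therefore need only four first-order insertions in distinct flights, with the top–light entries dropped in between.

Write $\rho_Q=\rho_\ell\oplus\rho_t$ and $k=k_\ell(1-P)+k_tP$. Let $H_\ell$ be the light block of $H_d$, and let $g=(H_{ut},H_{ct})^T$. The insertions are as follows.

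- A charm insertion gives $\delta\rho_\ell=-i\theta\,[P_c,\rho_\ell]$, with $\theta=h_0(y_c^2-y_u^2)/\Gamma$ and $P_c$ the charm projector.
- An $H_d$ insertion in the broken phase flips chirality. Since $\mathbb E\,|\int_0^te^{-iEt'}dt'|^2=2/(\Gamma^2+E^2)$, the gain terms are $\delta\rho_D=Y_d^\dagger k\rho_QY_d$ and $\delta\rho_Q=$ the diagonal blocks of $kY_d\rho_DY_d^\dagger$. The loss term of the light block is $-\frac12k_\ell\{H_\ell,\rho_\ell\}$.
- In both phases an $H_d$ insertion also gives commutators. The one acting on $\rho_\ell$ is with $H_\ell$.

Commutators annihilate the initial state and do not change the final trace. The first and last insertions are thus chirality flips, and the charm insertion is second or third. Start from $\rho_Q=1$ and divide by 3 at the end.

If charm is second, it produces $x=i\theta k_\ell[P_c,H_\ell]$. All continuations that stay in $Q$ give ${\rm Tr}(H_\ell^2x)=0$. The continuation $Q\to D\to Q$ gives

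$$A=k_\ell\,{\rm Tr}(kH_dxH_d)=k_\ell k_t\,g^\dagger xg=-2\theta k_\ell^2k_t\,{\rm Im}(H_{tc}H_{cu}H_{ut}).$$

If charm is third, it acts on a polynomial in $H_\ell$, which does not contribute, plus $k_\ell k_t\,gg^\dagger$ from the path $Q\to D\to Q$. The result is

$$i\theta k_\ell^2k_t\,{\rm Tr}\big(H_\ell[P_c,gg^\dagger]\big)=-A .$$

Suppose the charm insertion has $j$ broken-phase flights before it and $j'$ after it. Placing the three flips gives, at leading order, $\frac12A\,jj'(j'-j)$. This cancels when summed over the broken-phase positions of the charm insertion. The unbroken-phase positions give $\frac12A\,n_1n_2n_3(n_3-n_1)$. The quantity $A$ is CP odd, and $|A|=2(h_0/\Gamma)k_\ell^2k_t{\cal J}$. This proves (16).

Take $\delta=0$, $h_0=T/16$, $y_t\simeq1$, $\mu_0=\mu$ and the values (4). For $n_1=n_2=n_3/2=100$ the leading term of (16) is $4\times10^{-15}$. This is four orders of magnitude above (7), the largest asymmetry that any wall can produce without re-emission.

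**The baryon asymmetry.** Put the origin where weak sphalerons switch off. Let $O$ project on doublets at $z<0$, and take $X=e^{-\lambda z}$. For collisions at a rate $\Gamma$, the mean time that a quark spends exposed to sphalerons exceeds that of an antiquark by $\Gamma^{-1}\sum_n(p_n-\bar p_n)$.

As in ref. [5], the incident quarks are flavour blind. We inject them at the wall, with ${\rm Tr}(X\rho_0)\le1$. Injection a distance $l$ upstream multiplies the bound by $e^{\lambda l}$.

A net doublet density $n_Q$ creates baryon number at the rate $\Gamma_B|n_Q|$, where $\Gamma_B=9\Gamma_{\rm sph}/2T^3=3.6\times10^{-6}\,T$. We have used $\Gamma_{\rm sph}=8\times10^{-7}\,T^4$ [14]. We neglect washout and strong sphalerons, as in ref. [6]. A wall of velocity $v$ meets a flux $n_qv$ of quarks, with $n_q/s=0.070$, and sweeps a volume $v$ per unit area and time. Theorem 2 then gives

$$\Big|\frac{n_B}s\Big|\le\frac{n_q}{s}\,\frac{\Gamma_B}{\Gamma}\,\frac{N\,G(R)}{1-\epsilon N}\le6.9\times10^{-7}\,\frac{N\,G(R)}{1-\epsilon N}. \tag{17}$$

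If ${\cal C}^*X\le X$ and ${\cal C}^*{\cal F}_0^*X\le qX$ with $q<1$, then (13) holds with $N=1/(1-q)$. We determine $q$ in two models. Both conserve probability and allow any wall profile.

*Model A* is the one-dimensional down-quark problem of FS and GHOP, with parameters (4). An absorbed quasi-particle is re-emitted at the same place, with the same chirality and flavour. It moves right or left with probabilities $(1\pm v/c)/2$. In this sector ${\cal H}_0$ does not change the direction of motion, so

$$q=\frac{1+v/c}{2(1+u)}+\frac{1-v/c}{2(1-u)}=\frac{1-uv/c}{1-u^2},\qquad u=\frac{\lambda c}{\Gamma}.$$

*Model B* is three-dimensional, contains both charges, and allows any top mass. It accounts for the fact that quarks are hard most of the time, and then diffuse much faster.

- Each collision displaces the quark along $z$ by a Gaussian amount, with mean $v/\Gamma$ and variance $2D_q/\Gamma$. We take $D_q=6/T$ [15]. Apart from this displacement, the $L_a$ are arbitrary operators commuting with $z$.
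- A fraction $f=0.01$ of the flights is soft, with parameters (4). This is the thermal fraction of momenta below $T/2$.
- The other flights are hard, and consist of local flavour evolution only ($\nu=0$). For them we take $h=0.31\,T$ and $\mu=0.06\,T$. The first number covers the thermal average of the energy shift $(\phi^2/2+T^2/4)/2p$ over $p>T/2$. The second allows chirality flips at a rate $2\mu^2y^2/\Gamma\simeq0.02\,y^2T$.

Even if the wall sends back every soft quark, we may take

$$q=e^{(D_q\lambda^2-v\lambda)/\Gamma}\Big(1+\frac{fu}{1-u}\Big).$$

The value of $\epsilon$ is the average of (10) over the two types of flight.

Eqs. (2), (10) and (17) give the following bounds, with $N$, $\epsilon$ and the last column rounded upwards.

| Model | $v$ | $\lambda/T$ | $N$ | $\hat R$ | $\epsilon$ | bound on $\lvert n_B/s\rvert$ |
|---|---|---|---|---|---|---|
| A | 0.05 | 0.083 | 177 | $3.5\times10^{-4}$ | $4.4\times10^{-3}$ | $2\times10^{-12}$ |
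| A | 0.1 | 0.16 | 44 | $1.1\times10^{-3}$ | $1.82\times10^{-2}$ | $2\times10^{-15}$ |
| B | 0.1 | 0.008 | 980 | $4.6\times10^{-4}$ | $8.5\times10^{-4}$ | $2\times10^{-12}$ |
| B | 0.3 | 0.025 | 105 | $4\times10^{-3}$ | $7.7\times10^{-3}$ | $2\times10^{-17}$ |

At fixed $\lambda$ the factor $q$ decreases with $v$. Each row therefore also holds for faster walls (with $v<c$ in model A). All entries are at least forty times below the observed asymmetry.

We can now compare with the earlier work. The results of refs. [5–7] describe a single flight, and Theorem 1 makes their conclusion independent of the wall and of perturbation theory. Eq. (16) shows that a single flight does not limit the full effect, for the reason given in ref. [8]. Theorem 2 includes what FS asked for: conservation of probability, arbitrary strong phases and lasting flavour coherence. It shows that these do not restore their estimate, because the loss of chiral coherence alone enforces the four light-quark GIM factors.

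We close with the limits of the result. Theorems 1 and 2 are exact within the one-particle description, which we have not derived from the full thermal field theory. The table depends in addition on the stated transport models and parameters. Since $N\simeq4D_q\Gamma/v^2$, the bound (17) grows roughly as $v^{-10}$ for slow walls. The conditions $R>y_b^2$ and $\epsilon N<1$ become incompatible near $v=0.04$ in model A and $v=0.07$ in model B. Below these velocities the bottom Yukawa coupling has time to act fully, and our argument gives no bound. That regime is not settled by a damping argument either, and it remains open.
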